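\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\peri}{\operatorname{peri}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\title{Aperture-Angle and Hausdorff-Approximation\\
  by Polygons of Maximum Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ahn, Bae, Cheong, and Gudmundsson proved Fekete's conjecture that
  every compact convex set $C$ in the plane contains a convex polygon
  with at most $k$ vertices that is seen from each point of $C$ under
  an angle of at least $\big(1-\frac{2}{k+1}\big)\pi$.  We give a
  proof of less than a page.  The polygon is found by maximizing a
  linear combination of the area and the sum of the squared edge
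  lengths, and the only computation is the law of cosines.

  A different edge weight gives a short proof of their second result,
  conjectured by Brass: if a convex polygon cannot be approximated
  within Hausdorff distance~$\sigma$ using $k$ of its vertices, then
  the same is true of the convex hull of some $k+1$ of its vertices.
\end{abstract}

\section{Introduction}

A point $x$ outside a compact convex set $Q \subset \R^2$ sees $Q$
between two tangent rays.  The angle between these rays is the
\emph{aperture angle} $\alpha(x,Q)$; for $x \in Q$ it is defined to
be~$\pi$.  It measures how well $x$ is surrounded by sensors placed at
the vertices of~$Q$, and Bose et al.~\cite{bose} have studied its
optimization from an algorithmic point of view.  If $Q$ is contained
in a compact convex set~$C$, then
\[
\alpha(C,Q) := \inf_{x \in C} \alpha(x,Q)
\]
describes how closely $Q$ approximates~$C$.  How large can we make
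this angle when $Q$ may have at most $k$~vertices?

Taking the boundary points of $C$ that belong to $k$ equally spaced
normal directions guarantees $(1-2/k)\pi$, while the regular
$(k+1)$-gon allows no more than $(1-2/(k+1))\pi$.  Fekete, who raised
the question in 1990, conjectured that the second value is the right
one and verified this for $k \leq 3$; see~\cite{abcg} and
\cite[Section~11.3]{bmp} for the history.
\begin{conjecture}[Fekete]
  \label{con:aperture}
  For $k \geq 2$, every compact convex set $C \subset \R^2$ contains a
  convex polygon $Q$ with at most $k$ vertices and $\alpha(C,Q) \geq
  \big(1-\frac{2}{k+1}\big)\pi$.
\end{conjecture}

Brass made a related conjecture about \emph{subpolygons} of a convex
polygon, that is, convex hulls of some of its
vertices~\cite[Section~11.5]{bmp}.
\begin{conjecture}[Brass]
  \label{con:hausdorff}
  Let a family of convex polygons contain all subpolygons of its
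  members.  If the Hausdorff distance from a member to its nearest
  subpolygon with at most $k$ vertices attains a positive maximum on
  the family, then it does so at a member with $k+1$ vertices.
\end{conjecture}

Ahn, Bae, Cheong, and Gudmundsson~\cite{abcg} proved both conjectures
for all $k>2$, and we know of no other proof of either.  Their proof
of Conjecture~\ref{con:aperture} examines a polygon that is harder to
approximate than all of its proper subpolygons.  Five lemmas determine
the structure of its chord graph and of the associated bases and
witnesses.  Two more, which compare circular arcs and use the known
case $k=3$, show that the polygon has $k+1$ vertices.  A limit
argument then leads from polygons to convex sets.
Conjecture~\ref{con:hausdorff} takes three further lemmas, one of them
a long case analysis.  Hausdorff approximation with unrestricted
vertices is a different problem; see Bhowmick and Gottwald~\cite{bg}
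for recent bounds.

In Section~\ref{sec:aperture} we prove Conjecture~\ref{con:aperture},
the main theorem of~\cite{abcg}, directly for all convex sets and all
$k \geq 2$.  With $\sigma = 2\pi/(k+1)$, we give an inscribed polygon
$Q$ the weight
\[
4\cos\sigma\cdot\operatorname{area}(Q) \;+\;
\sin\sigma \sum_{e \text{ edge of } Q} |e|^2 .
\]
A new vertex increases this weight exactly if its exterior angle
exceeds~$\sigma$.  Since $k+1$ exterior angles cannot all
exceed~$\sigma$, the maximum weight among polygons with at most $k+1$
vertices is attained with at most $k$ vertices.  No further vertex can
improve such a polygon, and this is the desired bound on the aperture
angle.

Section~\ref{sec:hausdorff} is independent of that proof.  It uses a
second weight to prove Conjecture~\ref{con:hausdorff} and the
perimeter bound of~\cite{abcg}, so that all three theorems of that
paper are recovered.

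Maximizing a sum of edge weights over inscribed polygons is an old
device: it is how Birkhoff~\cite{birkhoff} found periodic billiard
orbits.  The identity behind our first weight is the law of cosines in
its classical form $a^2+b^2-c^2 = 4\cot\gamma\cdot\text{area}$.  What
we add is the choice of the weights and their use for these two
problems.  We borrow notation and the notion of a feasible diagonal
from~\cite{abcg}, but rely on none of its results.

\section{Preliminaries}
\label{sec:preliminaries}

We write $|pq|$ for the length of the segment~$pq$, and count points
and segments as convex polygons.

Let $C$ be a compact convex set with nonempty interior.  We order each
nonempty finite set $S \subset \partial C$ counter-clockwise.  The
\emph{edges} of $S$ are the pairs $(p,q)$ where $q$ is the successor
of~$p$, so a set of two points has two edges, and $\{p\}$ has the
edge~$(p,p)$.  If $|S| \geq 2$ and $v \in S$ has predecessor $s$ and
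successor~$t$, then the \emph{exterior angle} at $v$ is
$\pi-\angle svt \in [0,\pi]$.  We use two standard facts, both valid
even if $S$ has collinear points: the path $svt$ does not turn right,
that is, $\det(v-s,t-v) \geq 0$, and the exterior angles of $S$ add up
to~$2\pi$.

\section{Aperture-angle approximation}
\label{sec:aperture}

For $0 < \sigma < \pi$ we define the \emph{weight} of a pair of points,
and of a nonempty finite set $S \subset \partial C$, by
\[
w(p,q) := 2\cos\sigma\,\det(p,q) + \sin\sigma\,|pq|^2,
\qquad
W(S) := \sum_{(p,q) \text{ edge of } S} w(p,q).
\]

\begin{lemma}
  \label{lem:sign}
  If $|S| \geq 2$ and $v \in S$ has exterior angle~$\theta$, then
  $W(S)-W(S\setminus\{v\})$ has the same sign (positive, zero, or
  negative) as $\theta-\sigma$.
\end{lemma}
\begin{proof}
  Let $s$ and $t$ be the predecessor and the successor of~$v$, and put
  $a := |sv|$ and $b := |vt|$.  We have
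  \begin{align*}
    \det(s,v)+\det(v,t)-\det(s,t) &= \det(v-s,t-v) = ab\sin\theta,\\
    |sv|^2+|vt|^2-|st|^2 &= -2ab\cos\theta.
  \end{align*}
  Therefore
  \[
  W(S)-W(S\setminus\{v\}) = w(s,v)+w(v,t)-w(s,t)
  = 2ab\sin(\theta-\sigma),
  \]
  and the claim follows from $-\pi < \theta-\sigma < \pi$.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $C \subset \R^2$ be a nonempty compact convex set and let $k
  \geq 2$.  Then $C$ contains a convex polygon $Q$ with at most $k$
  vertices, all on~$\partial C$, such that $\alpha(C,Q) \geq
  \big(1-\frac{2}{k+1}\big)\pi$.  No larger constant is valid for
  all~$C$.
\end{theorem}
\begin{proof}
  If $C$ is a point or a segment, we take $Q = C$.  Otherwise, let
  $\sigma := 2\pi/(k+1)$.  Among the nonempty subsets of $\partial C$
  with at most $k+1$ points, choose $S$ of maximum weight and, subject
  to this, with the fewest points.  The maximum exists: as $w(p,p)=0$,
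  we may list each such set as a counter-clockwise $(k+1)$-tuple with
  repetitions, and the weight is continuous on the compact set of
  these tuples.  Let $Q := \conv S$.

  If $S$ had $k+1$ points, one of them would have exterior angle at
  most $2\pi/(k+1) = \sigma$.  By Lemma~\ref{lem:sign}, deleting it
  would not decrease the weight, contrary to the choice of~$S$.  So
  $|S| \leq k$.

  Now let $v \in \partial C \setminus Q$, and let $s$ and $t$ be its
  neighbors in $S \cup \{v\}$.  This set has at most $k+1$ points, so
  its weight is at most~$W(S)$.  By Lemma~\ref{lem:sign} its exterior
  angle at $v$ is at most~$\sigma$, and hence
  \[
  \alpha(v,Q) \geq \angle svt \geq \pi-\sigma.
  \]

  An arbitrary point $x \in C \setminus Q$ lies on a segment $qv$ with
  $q \in Q$ and $v \in \partial C \setminus Q$.  The homothety $h$
  with center $q$ that takes $v$ to $x$ maps $Q$ into itself, so
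  $\alpha(x,Q) \geq \alpha(x,h(Q)) = \alpha(v,Q) \geq \pi-\sigma$.
  This proves the bound.

  For sharpness we recall the known example.  If $C$ is a regular
  $(k+1)$-gon, then any convex polygon $Q \subset C$ with at most $k$
  vertices omits a vertex $v$ of~$C$, and $\alpha(v,Q)$ is at most the
  interior angle $\pi-\sigma$ of~$C$.
\end{proof}

This completes the proof of Conjecture~\ref{con:aperture}.  The
structural result from which Ahn et al.\ derive it also follows from
Lemma~\ref{lem:sign}.  For a subpolygon $Q$ of a convex polygon~$P$,
let $\varphi(P,Q)$ be the maximum of $\pi-\alpha(v,Q)$ over the
vertices $v$ of~$P$.  Let $\varphi_k(P)$ be the minimum of
$\varphi(P,Q)$ over the subpolygons $Q$ with at most $k$ vertices.

\begin{proposition}
  \label{prop:aperture}
  If $k \geq 2$ and $\varphi_k(P) > \sigma > 0$, then $P$ has a
  subpolygon $T$ with $k+1$ vertices and $\varphi_k(T) > \sigma$.
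\end{proposition}
\begin{proof}
  Among all nonempty sets of vertices of~$P$, choose $S$ of maximum
  weight for this~$\sigma$ and, subject to this, with the fewest
  points.  No insertion increases the weight, so $\varphi(P,\conv S)
  \leq \sigma$ and thus $|S| \geq k+1$.  Every deletion decreases the
  weight, so all exterior angles of $S$ exceed~$\sigma$.  Exterior
  angles do not decrease when other points are deleted, so any $k+1$
  points of $S$ span a suitable~$T$.
\end{proof}

There are only finitely many subpolygons, so letting $\sigma$ approach
$\varphi_k(P)$ gives one with $k+1$ vertices and $\varphi_k(T) \geq
\varphi_k(P)$.  Hence a polygon with $\varphi_k(P)>0$ that is strictly
harder to approximate than each of its proper subpolygons
(\emph{worst-approximable} in~\cite{abcg}) has exactly $k+1$ vertices.

\section{Hausdorff-approximation}
\label{sec:hausdorff}

From now on $\varphi(P,Q)$ denotes the Hausdorff distance between $P$
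and its subpolygon~$Q$, which is the largest distance $d(v,Q)$ of a
vertex $v$ of $P$ from~$Q$, and $\varphi_k(P)$ is defined accordingly.
We fix $\sigma > 0$.  For points $p,q$ with $|pq| > \sigma$ let
\[
\beta(p,q) := \arcsin\frac{\sigma}{|pq|} \in (0,\pi/2),
\qquad
g(p,q) := \sqrt{|pq|^2-\sigma^2} = |pq|\cos\beta(p,q).
\]
Our new edge weight is $g(p,q)$, the length of a tangent from $p$ to
the circle of radius $\sigma$ around~$q$.

\begin{lemma}
  \label{lem:tangent}
  Let $a := |sv|$ and $b := |vt|$ exceed~$\sigma$, and put $G :=
  g(s,v)+g(v,t)$.  The distance $d(v,st)$ of $v$ from the segment $st$
  exceeds $\sigma$ if and only if $G > |st|$.  Moreover, with $\theta
  := \pi-\angle svt$, $\beta := \beta(s,v)$, and $\beta' :=
  \beta(v,t)$,
  \begin{equation}
    \label{eq:cos}
    |st|^2-G^2 = 2\sigma^2+2ab(\cos\theta-\cos\beta\cos\beta')
    = 2ab\big(\cos\theta-\cos(\beta+\beta')\big).
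  \end{equation}
\end{lemma}
\begin{proof}
  Let $q$ be the point of $st$ nearest to~$v$, and let $h := |vq|$.
  Then $|sq|^2+h^2 \leq a^2$ and $|qt|^2+h^2 \leq b^2$, so
  \[
  |st| \leq \sqrt{a^2-h^2}+\sqrt{b^2-h^2},
  \]
  with equality if $q \notin \{s,t\}$.  If $h > \sigma$, this gives
  $|st| < G$.  If $h \leq \sigma$, then $q \notin \{s,t\}$, and we get
  $|st| \geq G$.  To obtain~\eqref{eq:cos}, subtract $G^2 =
  a^2+b^2-2\sigma^2+2ab\cos\beta\cos\beta'$ from $|st|^2 =
  a^2+b^2+2ab\cos\theta$, and use $\sigma^2 = ab\sin\beta\sin\beta'$.
\end{proof}

Let $k > 2$ and $\varphi_k(P) > \sigma$.  A pair $(s,t)$ of vertices
of $P$ is \emph{feasible} if $d(x,st) \leq \sigma$ for all vertices
$x$ on the counter-clockwise boundary arc from $s$ to~$t$.  A
subpolygon whose edges are all feasible is within distance $\sigma$
of~$P$, and so it has at least $k+1$ vertices.

Consider the subpolygons of $P$ all of whose edges are longer
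than~$\sigma$; a diameter of $P$ is one of them.  Let $R$ be one that
maximizes the sum of $g$ over its edges.  We write $\theta_v$ for the
exterior angle of $R$ at~$v$.  A vertex $v$ of $R$ with predecessor
$s$ and successor $t$ is \emph{flat} if $d(v,st) \leq \sigma$.

\begin{lemma}
  \label{lem:heaviest}
  The polygon $R$ has the following properties.
  \begin{enumerate}
  \item[(a)] Each edge of $R$ is feasible.  In particular, $R$ has at
    least four vertices.
  \item[(b)] If $v$ is flat, with predecessor $s$ and successor~$t$,
    then $(s,t)$ is feasible.
  \item[(c)] The line through an edge $uv$ of $R$ has distance greater
    than $\sigma$ from all other vertices of~$R$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose that a pair $(s,t)$ is not feasible, so that $d(x,st) >
  \sigma$ for a vertex $x$ of $P$ between $s$ and~$t$.  Then $|sx|$
  and $|xt|$ exceed~$\sigma$, and $g(s,x)+g(x,t) > |st|$ by
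  Lemma~\ref{lem:tangent}.  If $(s,t)$ is an edge of~$R$, then
  inserting $x$ increases the weight, as $|st| > g(s,t)$.  If $s$ and
  $t$ are the neighbors of a flat vertex~$v$, then replacing $v$ by
  $x$ increases the weight, as $|st| \geq g(s,v)+g(v,t)$ by
  Lemma~\ref{lem:tangent}.  This proves (a) and~(b).

  For (c), we first show that $\theta_v > \beta(u,v)$ whenever $u$ and
  $v$ are adjacent in~$R$.  Let $s$ and $t$ be the neighbors of~$v$.
  In the notation of Lemma~\ref{lem:tangent} we have $|st|^2-\sigma^2
  \leq G^2$: this is trivial if $|st| \leq \sigma$, and otherwise it
  says that deleting $v$ does not increase the weight.
  Now~\eqref{eq:cos} gives $\cos\theta_v < \cos\beta\cos\beta'$, so
  $\theta_v$ exceeds both $\beta$ and~$\beta'$.

  Let $\ell$ be the line through an edge~$uv$, and let $s$ be a vertex
  of $R$ other than $u,v$ that is nearest to~$\ell$.  By convexity we
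  can take $s$ adjacent to $u$ or~$v$, and by symmetry we may assume
  that $r,s,u,v$ are consecutive vertices.  They are distinct by~(a),
  so
  \[
  0 \leq d(r,\ell)-d(s,\ell) = |rs|\sin(\theta_s+\theta_u),
  \]
  which means $\theta_s+\theta_u \leq \pi$.  Both angles exceed
  $\beta(s,u)$, and so $\beta(s,u) < \theta_u < \pi-\beta(s,u)$.  It
  follows that $d(s,\ell) = |su|\sin\theta_u > |su|\sin\beta(s,u) =
  \sigma$.
\end{proof}

\begin{theorem}
  \label{thm:hausdorff}
  If $k > 2$ and $\varphi_k(P) > \sigma > 0$ for the Hausdorff
  distance, then $P$ has a subpolygon $T$ with $k+1$ vertices and
  $\varphi_k(T) > \sigma$.
\end{theorem}
\begin{proof}
  Delete from $R$ a maximal set of pairwise non-adjacent flat
  vertices, and call the result~$Q$.  By
  Lemma~\ref{lem:heaviest}(a) and~(b), all edges of $Q$ are feasible,
  so $Q$ has at least $k+1$ vertices.

  We claim that each vertex $v$ of $Q$ has distance greater than
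  $\sigma$ from the convex hull $H$ of the other vertices of~$Q$.  If
  $v$ is not flat in~$R$, this holds because every segment from $v$ to
  $H$ meets the segment joining the two neighbors of $v$ in~$R$.  If
  $v$ is flat, then by maximality one of its neighbors $u$ has been
  deleted.  By Lemma~\ref{lem:heaviest}(c), all of $H$ then lies on
  one side of the line~$uv$, at distance greater than~$\sigma$.

  Any $k+1$ vertices of $Q$ inherit this property, so their convex
  hull $T$ has $\varphi_k(T) > \sigma$.
\end{proof}

As after Proposition~\ref{prop:aperture}, we can even achieve
$\varphi_k(T) \geq \varphi_k(P)$.  So worst-approximable polygons have
$k+1$ vertices, and Conjecture~\ref{con:hausdorff} follows for $k>2$.
The perimeter bound of~\cite{abcg} is now quickly obtained; the final
use of Jensen's inequality is taken from that paper.

\begin{theorem}
  \label{thm:perimeter}
  If $k > 2$ and $P$ is a convex polygon with $\peri(P) \leq 1$, then
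  $\varphi_k(P) \leq \frac{1}{k+1}\sin\frac{\pi}{k+1}$.  Equality
  holds for the regular $(k+1)$-gon of perimeter one.
\end{theorem}
\begin{proof}
  Let $n := k+1$ and $0 < \sigma < \varphi_k(P)$, and take $T$ from
  Theorem~\ref{thm:hausdorff}, with vertices $v_1,\dots,v_n$ (indices
  modulo~$n$).  Since $d(v_i,v_{i-1}v_{i+1}) > \sigma$ for all~$i$,
  the angles $\beta_i := \beta(v_i,v_{i+1})$ are defined, and
  by Lemma~\ref{lem:tangent} the exterior angle of $T$ at $v_i$
  exceeds $\beta_{i-1}+\beta_i$.  Summing gives $\sum_i \beta_i <
  \pi$.  As $1/\sin x$ is convex and decreasing on $(0,\pi/2)$,
  \[
  1 \geq \peri(T) = \sum_{i=1}^{n} \frac{\sigma}{\sin\beta_i}
  > \frac{n\sigma}{\sin(\pi/n)}.
  \]
  Letting $\sigma$ approach $\varphi_k(P)$ proves the bound.  In the
  regular $n$-gon with edge length~$1/n$, each vertex has distance
  $\frac1n\sin\frac{\pi}{n}$ from the convex hull of the others.
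\end{proof}

\section{Conclusions}

For both error measures, whether a vertex $v$ is badly approximated by
a diagonal $st$ is decided by comparing a quantity that depends only
on $st$ with a sum over the two edges $sv$ and~$vt$.  This lets a
polygon of maximum weight take the place of the chord graph.  For the
aperture angle the same weight appears on both sides of the
comparison, which is why that proof is so short.

The arXiv version of~\cite{abcg} closes by asking whether geometry can
be avoided altogether.  Is it enough that the error $\psi(v,s,t)$ of a
vertex $v$ cut off by $st$ never increases as $s$ and $t$ move
towards~$v$?  It is not.  Let $P$ have $2k+1$ vertices, and let
$\psi(v,s,t)$ be $0$ if $t$ is the successor of $v$ on~$P$, and $1$
otherwise.  Any $k+1$ vertices of $P$ include two consecutive ones.
Applied to the omitted vertices, this shows that $P$ cannot be
approximated with error zero using $k$ vertices.  Applied to a
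subpolygon with $k+1$ vertices, it shows that this subpolygon can.  It
would be interesting to know which other geometric error measures can
be described by edge weights.

\end{document}
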